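\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title{\bf The range of solvability of semipositone problems with critical Trudinger-Moser growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Dirichlet problem for $-\Delta_N u=\lambda u^{N-1}e^{\beta u^{N/(N-1)}}-\mu$ is known to have a positive solution for small $\mu>0$ when $\lambda$ is below the first eigenvalue $\lambda_1$. In every smooth bounded domain we extend this to all $\lambda$ below a threshold $\lambda^\ast>\lambda_1$, which is optimal in balls of every dimension. In the plane we decide solvability for small $\mu$ for every $\lambda$, apart from a borderline case, and show that neither the range of $\lambda$ nor that of $\mu$ need be an initial interval. The main tool is an a priori bound for all nonnegative solutions, with no assumption on their energy or on the shape of the domain.
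\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\ge2$, let $\Delta_Nu=\divg(|\nabla u|^{N-2}\nabla u)$ and $N'=N/(N-1)$, and for $\beta>0$ put
\[
f(t)=t^{N-1}e^{\beta t^{N'}},\quad t\ge0.
\]
This nonlinearity is critical for the Trudinger-Moser inequality \cite{Mo,Tr1}. Adimurthi \cite{Ad} showed that the Dirichlet problem for $-\Delta_Nu=\lambda f(u)$ has a positive solution when $0<\lambda<\lambda_1$, where $\lambda_1=\lambda_1(\Omega)$ is the first eigenvalue of $-\Delta_N$. There is none when $\lambda\ge\lambda_1$.

Our subject is the semipositone problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta_Nu&=\lambda f(u)-\mu&&\text{in }\Omega\\
u&>0&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\lambda,\mu>0$. Perera and Sim \cite{PS} proved that for each $\lambda\in(0,\lambda_1)$ it is solvable for all small $\mu$. Fu and Perera \cite{FP} treated singular weights, again below the first eigenvalue. We know of no existence result for $\lambda\ge\lambda_1$.

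We will see that the range of $\lambda$ does not end at $\lambda_1$, and that it is governed by the problem
\begin{equation}\label{W}
-\Delta_Nw=\lambda w^{N-1}-1,\quad w\ge0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.
\end{equation}
We also need the following relaxed form of \eqref{P}, in which $\mu\in\R$:
\begin{equation}\label{Q}
-\Delta_Nu=\lambda f(u)-\mu,\quad u\ge0,\ u\not\equiv0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Solutions are weak solutions in $W^{1,N}_0(\Omega)$. They belong to $C^{1,\alpha}(\cl\Omega)$ for some $\alpha\in(0,1)$ by \cite{Tr1,GV,Li}. Let $\nu$ be the interior unit normal and let
\[
P=\left\{u\in C^1_0(\cl\Omega):u>0\text{ in }\Omega,\ \partial u/\partial\nu>0\text{ on }\partial\Omega\right\}
\]
be the interior of the positive cone of $C^1_0(\cl\Omega)$. We call a solution of \eqref{W} or \eqref{Q} {\em touching} if it is not in $P$, and we set
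\[
\lambda^\ast=\inf\left\{\lambda>0:\text{\eqref{W} has a touching solution}\right\}.
\]
This number depends only on $\Omega$.

\begin{theorem}\label{T1}
We have $\lambda_1<\lambda^\ast<\infty$, and the following hold.
\begin{enumerate}
\item For each $\lambda\in(0,\lambda^\ast)$ there is a least $\mu=\mu^\ast(\lambda)>0$ for which \eqref{Q} has a touching solution, and problem \eqref{P} has a solution in $P$ for every $\mu\in(0,\mu^\ast(\lambda))$. The function $\mu^\ast$ is bounded away from zero on compact subsets of $(0,\lambda^\ast)$.
\item If $\lambda>\lambda_1$ and $u_j$ solves \eqref{P} with $\mu=\mu_j\to0^+$, then a subsequence of $\mu_j^{-1/(N-1)}u_j$ converges in $C^1_0(\cl\Omega)$ to a solution of \eqref{W}.
\item If $\Omega$ is a ball and $\lambda\ge\lambda^\ast$, then \eqref{P} has no solution for any $\mu>0$.
\end{enumerate}
\end{theorem}

So in a ball the conclusion of \cite{PS} holds if and only if $\lambda<\lambda^\ast$. For the unit disc we will find that $\lambda^\ast=j_{1,1}^2\approx14.68$ is the second Dirichlet eigenvalue, whereas $\lambda_1\approx5.78$.

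It is natural to expect (iii) to hold in every domain. This is false, and in the plane we can say what replaces it. When $N=2$ and the linear problem
\begin{equation}\label{lin}
-\Delta w=\lambda w-1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega
\end{equation}
is solvable, let $w_\lambda$ be its solution of least $L^4$-norm. This is its only solution unless $\lambda$ is an eigenvalue.

\begin{theorem}\label{T2}
Let $N=2$.
\begin{enumerate}
\item Let $\lambda>\lambda_1$. If $w_\lambda\in P$, then \eqref{P} has exactly one solution for all small $\mu>0$. If \eqref{lin} is not solvable, or if $w_\lambda$ is negative somewhere, then \eqref{P} has no solution for small $\mu>0$.
\item There are a smooth bounded domain and $\lambda''>\lambda'>\lambda_1$ with the following properties. For $\lambda=\lambda'$, problem \eqref{P} has no solution for small $\mu>0$, but has one for some $\mu>0$. For $\lambda=\lambda''$, it has a solution for all small $\mu>0$.
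\end{enumerate}
\end{theorem}

The outline of the argument is this. Like Perera and Sim, we obtain positivity from $C^1$ convergence as $\mu\to0$. Their compactness theorem applies below an energy threshold. We replace it by a bound for all solutions, which allows us to use the Leray-Schauder degree in $P$ and also to derive necessary conditions.

\begin{theorem}\label{T3}
For every $M>0$ there is $C=C(\Omega,\beta,M)$ such that all solutions of \eqref{Q} with $0<\lambda\le M$ and $|\mu|\le M\lambda$ satisfy
\[
\lambda\norm[\infty]{u}^N\le C.
\]
\end{theorem}

For $N=2$ and $\mu=0$, this bound follows from Druet and Thizy \cite{DT} when the energy is bounded, and their asymptotics show that it has the optimal order as $\lambda\to0$. Hu, Wu and Zou \cite{HWZ} recently removed the energy assumption in simply connected planar domains. They use the Green representation formula and boundary monotonicity for nonnegative right-hand sides, neither of which is available here. For $N\ge3$, Theorem \ref{T3} appears to be new even when $\mu=0$. We can bound the parameters as well.

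\begin{theorem}\label{T4}
Let $\lambda,\mu>0$, allow $\beta\ge0$, and let $t_\mu=f^{-1}(\mu/\lambda)$. There is $\Lambda=\Lambda(\Omega)$ such that \eqref{Q} has no solution unless $\lambda e^{\beta t_\mu^{N'}}\le\Lambda$. In particular, solvability requires $\lambda\le\Lambda$ and, if $\beta>0$,
\[
\mu\le\Lambda\left(\frac1\beta\log\frac\Lambda\lambda\right)^{(N-1)/N'}.
\]
If $\Omega$ is a ball, every solution is radial and nonincreasing.
\end{theorem}

See Chhetri and Girg \cite{CG} for nonexistence at large parameters in semilinear problems, and Brock \cite{Br} and Brock and Tak\'a\v c \cite{BT} for symmetry results in balls. The inequality $\lambda^\ast>\lambda_1$ is a form of the antimaximum principle of Cl\'ement and Peletier \cite{CP} and Fleckinger et al.\ \cite{FGTT}. Bobkov \cite{Bo} asks whether the interval of validity of this principle for the $p$-Laplacian is always bounded. Theorem \ref{T4} with $\beta=0$ shows that it is when $p=N$ and the source is constant.

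Theorems \ref{T3}, \ref{T4}, \ref{T1}, and \ref{T2} are proved in this order in Sections \ref{S2}--\ref{S5}. Three points remain open. Theorem \ref{T2} does not decide the borderline case $0\le w_\lambda\notin P$. For $N\ge3$ and $\lambda\ge\lambda^\ast$ we give only necessary conditions in domains other than balls. Finally, we do not know whether $\mu^\ast(\lambda)$ is the exact threshold for $\mu$ in a ball.

\section{Proof of Theorem \ref{T3}}\label{S2}

We will show that a peak violating the bound must lie very close to the boundary, and then that it cannot lie there. We write $B_r=B_r(0)$ and $\omega=|\partial B_1|$.

We use the following estimates of Serrin \cite{Se} and Trudinger \cite{Tr2}. If $\kappa\ge0$, $z\ge0$, and $\Delta_Nz\le\kappa$ in $B_{4r}$, then the mean of $z$ over $B_r$ is at most $C(\inf_{B_r}z+(\kappa r^N)^{1/(N-1)})$ (weak Harnack inequality). If $|\Delta_Nz|\le\kappa$, the same bound holds for $\sup_{B_r}z$ and for a scaled H\"older norm of $z$ in $B_r$.

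Put $k=NN'$ and, for $L\ge2N$,
\[
g(t)=\left(1-\frac tL\right)^{N-1}\exp\left(\frac L{N'}\bigg[\Big(1-\frac tL\Big)^{N'}-1\bigg]\right),\quad0\le t\le L.
\]
Then $g$ is decreasing, $g(0)=1$, and $-g'/g=(N-1)/(L-t)+(1-t/L)^{N'-1}$. Hence
\begin{equation}\label{g}
\frac12\le-\frac{g'(t)}{g(t)}\le1+\frac{2N}L,\qquad g(t)\ge e^{-2t}\qquad\text{for }0\le t\le L/2.
\end{equation}

The first lemma is a sharp inequality of $\sup+\inf$ type. The use of the isoperimetric inequality for such estimates goes back to Shafrir \cite{Sh} and Chen and Lin \cite{CL}. For the $N$-Liouville equation, Esposito and Lucia \cite{EL} recently obtained the sharp constant assuming bounds on the mass and on the boundary oscillation.

\begin{lemma}\label{L1}
There are $L_0,C_0>0$, depending only on $N$, with the following property. Let $L\ge L_0$, $L/(2k)\le\log R\le L$, and $|\eps|R^N\le1$. If $z\in C^1(\cl{B_R})$ satisfies
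\[
\Delta_Nz=g(z)-\eps,\quad0\le z\le L\ \text{ in }B_R,\qquad z(0)\le2,
\]
then $\max_{\partial B_R}z\ge k\log R-C_0$.
\end{lemma}

\begin{proof}
Let $Z(r)=\max_{\partial B_r}z$. We take $L$ large throughout.

{\em Step 1.} Let $1<r\le R$, let $0\le\sigma\le g(z)$ in $B_r$, and let $m=\int\sigma\,dy>0$. We claim that
\begin{equation}\label{dual}
Z(r)\ge(m/\omega)^{1/(N-1)}\log r-C,
\end{equation}
where $C$ depends only on $N$ and on upper bounds for $m$, $1/m$, and $\int\sigma\log^+|y|\,dy$.

Let $v\in W^{1,N}_0(B_r)$ solve $-\Delta_Nv=\sigma-|\eps|$. Comparison with $Z(r)-z$, and with the radial solution for the right-hand side $-|\eps|$, gives $-1\le v\le Z(r)$. So $\int|\nabla v|^N\le mZ(r)+C$. The function $\phi=\log r-\log^+|y|$ has $\int|\nabla\phi|^N=\omega\log r$ and $|\eps|\int\phi\le C$. Testing the equation for $v$ with $\phi$ gives
\[
m\log r-C\le(mZ(r)+C)^{1/N'}(\omega\log r)^{1/N}.
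\]
Since $((a-b)^+)^{N'}\ge a^{N'}-N'a^{N'-1}b$ for $a,b\ge0$, this proves \eqref{dual}.

From now on constants depend only on $N$. By the Harnack inequality, $z<t_0$ in $B_1$ for a constant $t_0\ge1$. Taking $\sigma=e^{-2t_0}1_{B_1}$ in \eqref{dual} gives
\begin{equation}\label{crude}
Z(r)\ge c\log r-C,\quad1<r\le R.
\end{equation}

{\em Step 2.} Let $\eta=\min\{1,2\log(R/|y|)/\log R\}$. Then $\eta=1$ in $B_{\sqrt R}$ and $\int|\nabla\eta|^N\le CL^{1-N}$. We test the equation successively with $z\eta^N$, $\eta^N$, and $(t-z)^+\eta^N$, where $0<t\le L$. The Young and H\"older inequalities give
\begin{gather}
\int\eta^N|\nabla z|^N\le CL^N\int|\nabla\eta|^N+2|\eps|L|B_R|\le CL,\notag\\
\int\eta^Ng(z)\le C+N\int\eta^{N-1}|\nabla z|^{N-1}|\nabla\eta|\le C,\label{mass}\\
\int_{\{z<t\}}\eta^N|\nabla z|^N\le Ct^N\int|\nabla\eta|^N+2t\int\eta^N(g(z)+|\eps|)\le Ct.\label{trunc}
\end{gather}

For $t_0\le t\le L/2$, let $D_t$ be the component of $\{z<t\}$ containing $B_1$. By \eqref{crude}, $Z(r)\ge2t$ for $r\ge r_1:=e^{Ct}$. Suppose that $D_t$ meets $\partial B_{r_2}$, where $r_1<r_2\le\sqrt R$. Then $\min\{z,2t\}$ has oscillation at least $t$ on $\partial B_r$ for all $r\in(r_1,r_2)$. Morrey's inequality on this $(N-1)$-dimensional sphere gives
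\[
t^N\le Cr\int_{\partial B_r}|\nabla\min\{z,2t\}|^N\quad\text{for a.e. }r\in(r_1,r_2).
\]
So $t^N\log(r_2/r_1)\le Ct$ by \eqref{trunc}. Hence there is a constant $C_1\ge1$ such that
\begin{equation}\label{loc}
D_t\subset B_{e^{C_1t}}\subset B_{\sqrt R}\quad\text{for }t_0\le t\le T:=\frac{\log R}{2C_1}.
\end{equation}
Note that $cL\le T\le L/2$.

{\em Step 3.} For $t_0\le\tau\le T$, put $m(\tau)=\int_{D_\tau}g(z)\,dy$ and $b(\tau)=g(\tau)|D_\tau|$. By \eqref{g} and \eqref{mass}, $c\le m(\tau)\le C$ and
\begin{equation}\label{b}
\int_{t_0}^Tb(\tau)\,d\tau\le\int_{D_T}\int_{z(y)}^Tg(\tau)\,d\tau\,dy\le2m(T)\le C.
\end{equation}
We claim that, with $m_\ast=\omega k^{N-1}$,
\begin{equation}\label{iso}
m(\tau)\ge m_\ast-C_2\,b(\tau)-C_2/L.
\end{equation}

The function $q=g-\eps$ is positive on $[0,T]$, because $|\eps|\le R^{-N}<e^{-2T}$. For $t\le\tau$, let $A(t)$ be the measure of $D_\tau\cap\{z<t\}$ and let $n(t)$ be the integral of $q(z)$ over this set. Testing with $(t-z)^+1_{D_\tau}$ gives
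\[
\int_{D_\tau\cap\{z<t\}}|\nabla z|^N=\int_0^tn(s)\,ds.
\]
As in Talenti \cite{Ta}, the coarea formula and the H\"older and isoperimetric inequalities now yield $N^{N-1}\omega A^{N-1}\le n\,(A')^{N-1}$ a.e. Since $n$ is nondecreasing and $n'=qA'$ a.e.,
\[
n(\tau)^{N'}\ge k\,\omega^{1/(N-1)}\int_0^\tau qA\,dt=m_\ast^{1/(N-1)}\int_{D_\tau}\int_{z(y)}^\tau q(t)\,dt\,dy.
\]
We have $|\eps||D_\tau|\le CR^{-N/2}\le C/L^2$, and $\int_z^\tau g\ge(1-C/L)(g(z)-g(\tau))$ by \eqref{g}. Therefore
\[
m(\tau)^{N'}\ge m_\ast^{1/(N-1)}(m(\tau)-b(\tau))-C/L.
\]
Dividing by $m(\tau)\ge c$ leads to \eqref{iso}.

{\em Step 4.} Let $m=\min\{m(T),m_\ast-C_2/L\}$. By \eqref{b}, $b(\tau)\le C/L$ for some $\tau\in[t_0,T]$, so $m\ge m_\ast-C/L$. Choose $s\le\sqrt R$ so that $\sigma=g(z)1_{B_s}$ has integral $m$. By \eqref{loc} and \eqref{iso},
\[
\int_{\{|y|>e^{C_1\tau}\}}\sigma\,dy\le(m-m(\tau))^+\le C_2\,b(\tau),\quad t_0\le\tau\le T.
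\]
Integrating in $\tau$ and using \eqref{b} gives $\int\sigma\log^+|y|\,dy\le C$. So \eqref{dual} gives
\[
Z(R)\ge(k-C/L)\log R-C\ge k\log R-C_0.\qedhere
\]
\end{proof}

The second lemma takes the place of the moving plane method. It is an infinitesimal, one-sided version of Brock's continuous Steiner symmetrization \cite{Br}. The computation with pairs of intervals in its proof is modeled on Carrillo et al.\ \cite{CHVY}.

Let $D$ be a smooth bounded domain, $\xi$ a unit vector, and $t\in\R$. We call $(\xi,t)$ {\em admissible} for $D$ if every $p\in\partial D$ with $p\cdot\xi\le t$ satisfies
\begin{equation}\label{adm}
\nu(p)\cdot\xi>0,\qquad p+\tau\xi\in D\quad\text{for }0<\tau\le2(t-p\cdot\xi).
\end{equation}
By compactness, this is an open condition on $(\xi,t)$.

Let $v\in C^1_0(\cl D)$ be nonnegative, extended by zero. For $y\in\xi^\perp$ and $s>0$, a component $I$ of $\{v>s\}\cap(y+\R\xi)$ is a {\em chord} with parameters $(y_I,s_I)=(y,s)$. We write
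\[
x_I^-=y+a_I\xi,\qquad x_I^+=y+b_I\xi\qquad(a_I<b_I)
\]
for its endpoints, and put $m_I=(a_I+b_I)/2$. The chord is {\em regular} if $\partial_\xi v(x_I^\pm)\ne0$. In that case the nearby chords form a $C^1$ family parametrized by $(y,s)$. By Sard's theorem in one variable, on each line all chords are regular for a.e.\ $s$. We write $\int\cdots\,dI$ for the sum over the chords with parameters $(y,s)$, integrated with respect to $dy\,ds$. This measure has finite total mass $\frac12\int|\partial_\xi v|\,dx$.

\begin{lemma}\label{L2}
Let $(\xi,t)$ be admissible for $D$, and let $0\le v\in C^1_0(\cl D)$ solve $-\Delta_Nv=F$ in $D$, where $F$ is Lipschitz. Then
\begin{equation}\label{chord}
\int(t-m_I)^+\left[F(x_I^+)-F(x_I^-)\right]dI\le0.
\end{equation}
If equality holds and $I$ is a regular chord with $m_I<t$, then near $x_I^\pm$ the function $v$ is invariant under the reflection exchanging these two points.
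\end{lemma}

\begin{proof}
Put $\chi_I=(t-m_I)^+$. A point $x\in D$ with $\partial_\xi v(x)\ne0$ is an endpoint of exactly one chord $I$, and there we set $\varphi(x)=-\chi_I\,\partial_\xi v(x)$. Elsewhere we set $\varphi=0$. The change of variable $s=v(x)$ on each line gives
\begin{equation}\label{area}
\int_D\varphi\,\Theta\,dx=\int\chi_I\left[\Theta(x_I^+)-\Theta(x_I^-)\right]dI
\end{equation}
for all $\Theta\in C(\cl D)$. Let $\psi(s)=|s|^{N-2}s$ and
\[
F_\eps(x)=\eps^{-2N}\int_{B_\eps(x)}\psi(v(x)-v(x'))\,dx'.
\]

{\em Step 1.} We show that, for a constant $c_N>0$,
\begin{equation}\label{limit}
\liminf_{\eps\to0}\int_D\varphi F_\eps\,dx\ge c_N\int_D\varphi F\,dx.
\end{equation}
Near a point of $D$ where $\nabla v\ne0$, the function $v$ is $C^2$, and Taylor's formula gives
\[
F_\eps\to-\frac12\divg\int_{B_1}\psi(\nabla v\cdot\zeta)\,\zeta\,d\zeta=c_NF.
\]
Let $V=|\nabla v|^{N-2}\nabla v$. By Cianchi and Maz'ya \cite{CM}, $V\in W^{1,2}(D)$ whenever $v$ solves the homogeneous Dirichlet problem in a smooth bounded domain with right-hand side in $L^2$. For $x$ in $D_\eps=\{x\in D:\dist(x,\partial D)>\eps\}$, since $\psi$ is odd,
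\begin{align*}
|F_\eps(x)|&\le\frac1\eps\int_{B_1}\left|\psi\Big(\int_0^1\nabla v(x+\tau\eps\zeta)\cdot\zeta\,d\tau\Big)-\psi(\nabla v(x)\cdot\zeta)\right|d\zeta\\
&\le\frac C\eps\int_{B_1}\int_0^1|V(x+\tau\eps\zeta)-V(x)|\,d\tau\,d\zeta.
\end{align*}
Here we used Jensen's inequality and the fact that $\big||X|^{N-2}X-|Y|^{N-2}Y\big|$ is comparable to $|Y|^{N-2}|X-Y|+|X-Y|^{N-1}$, for scalars and for vectors. So $F_\eps$ is bounded in $L^2(D_\eps)$, and $\int_{D_\eps}\varphi F_\eps\to c_N\int_D\varphi F$ by Vitali's theorem.

In the layer $D\setminus D_\eps$ both $\varphi$ and $\eps F_\eps$ are bounded. We claim that both are also at most $o(1)$ there, uniformly as $\eps\to0$.

If $\varphi(x)>0$, then $x=x_I^+$ with $m_I<t$, so $x$ is one of the points $p+\tau\xi$ in \eqref{adm}. The closure of the set of these points meets $\partial D$ only where $\nu\cdot\xi>0$, and $\partial_\xi v\ge0$ there. This proves the claim for $\varphi$.

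Next, let $p\in\partial D$ be nearest to $x$. In $B_\eps(x)$, the function $v$ differs by $o(\eps)$ from the convex function $l(x')=(\nabla v(p)\cdot(x'-p))^+$. Convexity gives
\[
\psi(l(x)-l(x+\eps\zeta))+\psi(l(x)-l(x-\eps\zeta))\le0,
\]
which proves the claim for $\eps F_\eps$. Thus $\varphi F_\eps\ge-o(1/\eps)$ in a layer of measure $O(\eps)$, and \eqref{limit} follows.

{\em Step 2.} Since $\psi(s-v(x'))=\psi(s)-\int_0^{v(x')}\psi'(s-s')\,ds'$,
\[
F_\eps(x_I^+)-F_\eps(x_I^-)=-\eps^{-2N}\int\psi'(s_I-s_J)\,Q(I,J)\,dJ,
\]
where $Q(I,J)$ is the length of $J\cap B_\eps(x_I^+)$ minus that of $J\cap B_\eps(x_I^-)$. Let $r=\sqrt{(\eps^2-|y_I-y_J|^2)^+}$ and $S(\tau)=\max\{-r,\min\{\tau,r\}\}$. Then
\[
Q(I,J)=S(b_J-b_I)+S(a_J-a_I)-S(b_J-a_I)-S(a_J-b_I).
\]
Thus $Q$ is antisymmetric. Moreover, $Q(I,J)=H(|l_I-l_J|)-H(l_I+l_J)$, where $l_I,l_J$ are the half-lengths of the chords and
\[
H(\tau)=S(m_J-m_I+\tau)+S(m_J-m_I-\tau).
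\]
If $m_J\ge m_I$, then $H$ is nonincreasing on $[0,\infty)$, so $Q(I,J)\ge0$, and also $\chi_I\ge\chi_J$. By \eqref{area},
\begin{equation}\label{diss}
-\int_D\varphi F_\eps\,dx=\frac{\eps^{-2N}}2\iint\psi'(s_I-s_J)(\chi_I-\chi_J)\,Q(I,J)\,dI\,dJ,
\end{equation}
and the integrand is nonnegative. Now \eqref{chord} follows from \eqref{area} and \eqref{limit}.

{\em Step 3.} If equality holds in \eqref{chord}, then \eqref{diss} tends to zero. Consider the $C^1$ family of chords near the given one. Its parameters lie in a small ball $U\subset\R^N$, on which its midpoint function $m$ is less than $t$. Fix a small $c>0$. If $I,J$ belong to this family, their parameters differ by at most $c\eps$, and $\eps$ is small, then
\[
Q(I,J)=2(m_J-m_I),\qquad\chi_I-\chi_J=m_J-m_I.
\]
Keeping only such pairs in \eqref{diss} and applying Fatou's lemma gives
\[
\int_U\int_{B_c}\psi'(\zeta_N)\,(\nabla m(y,s)\cdot\zeta)^2\,d\zeta\,dy\,ds=0,
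\]
where $\zeta_N$ is the $s$-component of $\zeta$. So $m$ is constant in $U$, which is the asserted symmetry.
\end{proof}

We will apply Lemma \ref{L2} after an inversion, as de Figueiredo, Lions and Nussbaum \cite{FLN} do with moving planes.

\begin{proof}[Proof of Theorem \ref{T3}]
After multiplying $u$ by a constant and changing $M$, we may take $\beta=1$. Suppose that $\lambda\gamma^N\to\infty$ along a sequence of solutions, where $\gamma=\norm[\infty]u$. We omit the index and pass to subsequences freely. Since $\lambda\le M$, we have $\gamma\to\infty$. Put $d(x)=\dist(x,\partial\Omega)$ and
\[
L=N'\gamma^{N'},\qquad\ell=(\lambda L^{N-1})^{-1/N},\qquad\rho=\ell e^{-L/k},\qquad z=L\Big(1-\frac u\gamma\Big).
\]
Then $\lambda\ell^N$ is a constant multiple of $\gamma^{-N}$, and $\ell\to0$. In the variable $y=(x-x_0)/\rho$, for any $x_0$,
\[
\Delta_Nz=g(z)-\eps,\qquad\eps=\frac\mu{\lambda f(\gamma)},\qquad|\eps|\Big(\frac\ell\rho\Big)^N\le M\gamma^{1-N}\to0.
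\]

{\em Step 1.} Fix $\kappa>0$, and suppose that $z(x_0)\le2$ and $d(x_0)\ge\kappa\ell$. Far out in the sequence, Lemma \ref{L1} applies with $R=\kappa\ell/\rho$. Since $k\log R=L+k\log\kappa$, it gives
\begin{equation}\label{inf}
0\le\frac L\gamma\min_{\partial B_{\kappa\ell}(x_0)}u\le C_0-k\log\kappa.
\end{equation}
This is impossible for $\kappa=\kappa_0:=2e^{C_0/k}$. Hence $d\le\kappa_0\ell$ on $\{z\le2\}$.

{\em Step 2.} We choose $x_0\in\Omega$, $t_1\in\{0,1\}$, and $\delta=O(\ell)$ such that, for every fixed $C$,
\begin{equation}\label{choice}
z(x_0)\le t_1,\qquad d\le\delta\text{ on }\{z\le t_1+1\},\qquad\int_{\Omega\cap B_{C\delta}(x_0)}\min\{u,1\}\,dx=o(\ell^N).
\end{equation}
Let $\delta_1$ be the maximum of $d$ on $\{z\le1\}$. If $\delta_1=o(\ell)$, we take $t_1=0$, $\delta=\delta_1$, and $x_0$ a maximum point of $u$.

Otherwise $\delta_1\ge2\kappa\ell$ for a fixed $\kappa>0$. We then take $t_1=1$, $\delta=\kappa_0\ell$, and $x_0$ a point where $\delta_1$ is attained. The domains of the nonnegative functions $\tilde u(y)=u(x_0+\ell y)$ converge to a half-space containing $B_{2\kappa}$. We have $\Delta_N\tilde u\le M^2\ell^N\to0$, and $\min_{\partial B_\kappa}\tilde u\to0$ by \eqref{inf}. The weak Harnack inequality, applied along chains of balls, shows that $\tilde u\to0$ in $L^1_{\rm loc}$ of the half-space. This gives \eqref{choice}.

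Extend $u$ by zero. Then $z\ge0$ and $\Delta_Nz\le2$ in all of $\R^N$, in the variable $(x-x_0)/\rho$. By the weak Harnack inequality, the mean of $z$ over $B_{8\rho}(x_0)$ is bounded. Since $z=L\to\infty$ outside $\Omega$, it follows that $d(x_0)>4\rho$. The interior H\"older estimate now gives a constant $c_0\in(0,1)$ such that
\begin{equation}\label{core}
z<t_1+1/2\quad\text{in }B_{c_0\rho}(x_0).
\end{equation}

{\em Step 3.} Let $p\in\partial\Omega$ be nearest to $x_0$, let $\xi=\nu(p)$, and let $\theta=K_0\delta$, where $K_0$ is a large constant fixed below. Choose coordinates so that $\xi$ is a fixed vector and $p=\theta\xi$. Put
\[
\Phi(x)=-\frac{\theta x}{|x|^2},\qquad D=\Phi^{-1}(\Omega),\qquad v=u\circ\Phi,\qquad K(x)=|\det\Phi'(x)|=\frac{\theta^N}{|x|^{2N}}.
\]
By conformal invariance, $-\Delta_Nv=Kh(v)$ in $D$, where $h=\lambda f-\mu$.

Since $\theta\to0$, the domains $\Omega/\theta$ converge to $\{x\cdot\xi>1\}$. By the uniform exterior ball condition, $D$ is contained in a ball that converges to $B_{1/2}(-\xi/2)$. Away from the origin, $\partial D$ converges in $C^1$ to $\partial B_{1/2}(-\xi/2)$. So $(\xi,-3/4)$ is eventually admissible for $D$, and Lemma \ref{L2} gives
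\begin{equation}\label{key}
\int\Big(-\frac34-m_I\Big)^+h(s_I)\left(\int_I\partial_\xi K\right)dI\le0.
\end{equation}
All chords that contribute lie in $D'=D\cap\{x\cdot\xi<-1/4\}$. In $D'$ we have $cK\le\partial_\xi K\le CK$ with $c>0$, and $\Phi(D')\subset B_{6\theta}(x_0)$.

We have $h\ge-M\lambda$, and $h(s)\ge0$ for $s\ge f^{-1}(M)$. By \eqref{choice}, the negative part of the integrand in \eqref{key} therefore has integral at most
\[
C\lambda\int_{D'}K\min\{v,f^{-1}(M)\}\,dx\le C\lambda\int_{\Omega\cap B_{6\theta}(x_0)}\min\{u,1\}\,dx=o(\gamma^{-N}).
\]

For the positive part, consider the levels $s=\gamma(1-t/L)$ with $t_1+1/2<t<t_1+1$. They satisfy $h(s)=\lambda f(\gamma)(g(t)-\eps)\ge c\lambda f(\gamma)$. By \eqref{core}, $\{v>s\}$ contains $E=\Phi^{-1}(B_{c_0\rho}(x_0))$, and $E$ lies within distance $O(1/K_0)$ of $-\xi$. A line parallel to $\xi$ through $E$ meets $\{x\cdot\xi=-7/8\}$ at a point whose image under $\Phi$ is within $O(\theta/K_0)$ of $8\theta\xi/7$. For large $K_0$ we have $d>\theta/10>\delta$ at that image, so $u<s$ there by \eqref{choice}. Hence every chord at level $s$ that meets $E$ has $m_I<-7/8$. These chords contribute to \eqref{key} at least
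\[
c\,\frac\gamma L\,\lambda f(\gamma)\int_EK\,dx=c'\,\frac\gamma L\,\lambda f(\gamma)\rho^N=c'\Big(\frac\gamma L\Big)^N=c''\gamma^{-N'}.
\]
So $\gamma^{-N'}=o(\gamma^{-N})$. This is a contradiction, since $N'\le N$ and $\gamma\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S3}

We begin with a monotonicity lemma. The passage from local reflection symmetry to radial pieces in its proof follows an idea of Brock \cite{Br}.

\begin{lemma}\label{L3}
Let $u$ solve \eqref{Q} with $\lambda,\mu>0$ and $\beta\ge0$. If $(\xi,t)$ is admissible for $\Omega$, then $\partial_\xi u\ge0$ in $\Omega\cap\{x\cdot\xi<t\}$.
\end{lemma}

\begin{proof}
Let $h=\lambda f-\mu$, which is strictly increasing and vanishes at $t_\mu$. Since $F=h(u)$ has the same value at both ends of a chord, equality holds in \eqref{chord} for every admissible pair. If the lemma fails, then by Sard's theorem there is a regular chord $I$ with $m_I<t$.

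{\em Step 1.} We show that $u$ is radial near $x_I^+$. Take $x^\pm$ near $x_I^\pm$ with $u(x^-)=u(x^+)$. These points bound a regular chord in a direction $\xi'$ near $\xi$, and $(\xi',t)$ is admissible. By Lemma \ref{L2},
\[
\nabla u(x^+)=\nabla u(x^-)-2(\nabla u(x^-)\cdot\xi')\,\xi'=|x^+-x^-|^2\,\nabla\Psi(x^+),
\]
where $\Psi(x)=\nabla u(x^-)\cdot(x-x^-)/|x-x^-|^2$. Fix $x^-$ and let $x^+$ vary. We see that $\Psi$ and $|\nabla u|$ are positive constants on the level surface of $u$ through $x^+$. In particular, this surface is a piece of a sphere through $x^-$.

Since $|\nabla u|$ is constant on each level surface near $x_I^+$, these surfaces are parallel, so the spheres are concentric. Thus $u=U(|x-\bar x|)$ near $x_I^+$. The center $\bar x$ is equidistant from $x_I^\pm$, so $\bar x\cdot\xi=m_I$. Since $\partial_\xi u(x_I^+)<0$, we have $U'<0$.

{\em Step 2.} Continue $U$ as a solution of the radial equation to the maximal interval $(r_1,r_2)\subset(0,\infty)$ on which $U>0>U'$. Let $O=\{r_1<|x-\bar x|<r_2\}$. Solutions are real analytic where they are positive and have nonzero gradient \cite{Mor}. So the set of points of $O$ near which $u=U(|x-\bar x|)$ is both open and closed in $O$. Hence $O\subset\Omega$ and $u=U(|x-\bar x|)$ in $O$.

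By maximality and since $u\in C^1(\cl\Omega)$, we have $U'(r_1)=0$, and either $U(r_2)=0$ or $U'(r_2)=0$. So $O$ is a component of $\{x\in\Omega:\nabla u\ne0\}$. We call it the shell of $I$.

A point $x$ of the outer sphere of $O$ with $x\cdot\xi=m_I$ cannot lie on $\partial\Omega$, since the tangency would give $\nu\cdot\xi=0$ there. Therefore this sphere has a nonempty relatively open subset $\Gamma\subset\Omega\cap\{x\cdot\xi<m_I\}$. The gradient of $u$ vanishes at interior zeros, so $U'(r_2)=0$ in either case. The function $r^{N-1}|U'|^{N-1}$ thus vanishes at $r_1$ and $r_2$, and its derivative is $r^{N-1}h(U)$. It follows that
\begin{equation}\label{shell}
U(r_1)>t_\mu>U(r_2)=:s_0.
\end{equation}

{\em Step 3.} Let $p\in\Gamma$. There are points $q\notin\cl{B_{r_2}(\bar x)}$ arbitrarily close to $p$ with $u(q)>s_0$. Indeed, otherwise $s_0-u\ge0$ and $-\Delta_N(s_0-u)=-h(u)>0$ in a small ball tangent to $\Gamma$ at $p$ from outside. The Hopf lemma \cite{Va} would then contradict $\nabla u(p)=0$.

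For such $q$, the ray from $q$ in the direction $\xi$ first meets $\cl{B_{r_2}(\bar x)}$ at a point $q'\in\Gamma$ close to $p$. Choose a regular value $s$ of $u$ on this line with
\[
s_0<s<\min\{u(q),(s_0+t_\mu)/2\}.
\]
The chord $J$ at level $s$ containing $q$ is regular, $x_J^+$ lies strictly between $q$ and $q'$, and $m_J<t$. Its shell $O'$ contains $x_J^+$, so $O'\ne O$. Along the segment from $x_J^+$ to $q'$ the distance from the center of $O'$ increases, and $\nabla u(q')=0$. So the outer sphere of $O'$ meets this segment.

By \eqref{shell} applied to $O'$, the thickness of $O'$ is at least $(t_\mu-s_0)/(2\norm[\infty]{\nabla u})$. Distinct shells are disjoint, so only finitely many $O'$ occur as $p$ and $q$ vary. Letting $q\to p$, we see that their outer spheres cover $\Gamma$. One of these spheres must then be the outer sphere of $O$. This is impossible for disjoint shells.
\end{proof}

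We recall a consequence of the strong maximum principle \cite{Va} and Picone's identity \cite{AH}. If $D$ is a bounded domain, $\kappa\ge0$, and $w\in C^1(D)$ is nonnegative and nontrivial, then
\begin{equation}\label{picone}
-\Delta_Nw\ge\kappa w^{N-1}\text{ in }D\quad\Longrightarrow\quad\kappa\le\lambda_1(D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $p$ be a point of $\cl\Omega$ farthest from the origin, and let $\xi=\nu(p)$. The set $\cl\Omega\cap\{x\cdot\xi\le t\}$ shrinks to $p$ as $t\downarrow p\cdot\xi$. So $(\xi,t)$ is admissible for some $t>p\cdot\xi$. By Lemma \ref{L3}, $\partial_{\xi'}u\ge0$ near $p$ for all $\xi'$ near $\xi$, and both neighborhoods depend only on $\Omega$.

Fix a small $r>0$ and put $x_0=p+r\xi$. Take two balls $B^\pm\subset\Omega$ of radius much smaller than $r$, with $B^-$ tangent to $\partial\Omega$ at $p$ and $B^+$ centered at $p+2r\xi$. These balls depend only on $\Omega$, and
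\[
u\le u(x_0)\ \text{ in }B^-,\qquad u\ge u(x_0)\ \text{ in }B^+.
\]
If $u(x_0)>t_\mu$, let $w=u-t_\mu$ in $B^+$. Otherwise let $w=t_\mu-u$ in $B^-$, which is nontrivial because $u(p)=0$. In both cases $w\ge0$ and
\[
-\Delta_Nw=\lambda|f(u)-f(t_\mu)|\ge\lambda e^{\beta t_\mu^{N'}}|u^{N-1}-t_\mu^{N-1}|\ge\lambda e^{\beta t_\mu^{N'}}w^{N-1}.
\]
By \eqref{picone}, $\lambda e^{\beta t_\mu^{N'}}\le\Lambda:=\max\lambda_1(B^\pm)$. The bound for $\mu=\lambda e^{\beta t_\mu^{N'}}t_\mu^{N-1}$ follows.

If $\Omega$ is a ball centered at the origin, all pairs with $t<0$ are admissible. So $\nabla u(x)\cdot\xi\ge0$ whenever $x\cdot\xi<0$. This means that $\nabla u(x)$ is a nonpositive multiple of $x$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $X=C^1_0(\cl\Omega)$, with a norm dominating $\norm[\infty]\cdot$. By Lieberman \cite{Li}, a family of functions that is uniformly bounded together with its $N$-Laplacians and vanishes on $\partial\Omega$ is relatively compact in $X$. By Theorem \ref{T3}, this applies to the solutions of \eqref{Q} with $(\lambda,\mu)$ in a compact subset of $(0,\infty)\times\R$. Testing \eqref{Q} with $u$ shows that, when $\mu\ge0$,
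\begin{equation}\label{low}
\mu\le\lambda f(\norm[\infty]u),\qquad\lambda_1\le\lambda e^{\beta\norm[\infty]u^{N'}}.
\end{equation}

Suppose that $v\in X$ satisfies
\begin{equation}\label{v}
-\Delta_Nv=\lambda v^{N-1}-\kappa,\qquad v\ge0,\qquad\norm[\infty]v=1,\qquad\kappa\ge0.
\end{equation}
If $\kappa=0$, then $v$ is a nonnegative eigenfunction, so $\lambda=\lambda_1$ and $v\in P$. If $\kappa>0$, then $\kappa^{-1/(N-1)}v$ solves \eqref{W}, and testing with $v$ gives $\lambda>\lambda_1$.

\begin{lemma}\label{L4}
We have $\lambda^\ast>\lambda_1$. If $\lambda^\ast<\infty$, then \eqref{W} has a touching solution for $\lambda=\lambda^\ast$.
\end{lemma}

\begin{proof}
We may assume that $\lambda^\ast<\infty$. Let $w_j$ be touching solutions with $\lambda=\lambda^{(j)}\to\lambda^\ast$. Then $w_j/\norm[\infty]{w_j}$ satisfies \eqref{v} with $\kappa=\norm[\infty]{w_j}^{1-N}\le\lambda^{(j)}$. A subsequence converges in $X$ to a solution $v$ of \eqref{v} with $\lambda=\lambda^\ast$. Since $P$ is open, $v\notin P$. So the limiting $\kappa$ is positive, and both assertions follow.
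\end{proof}

\begin{lemma}\label{L5}
Let $u_j$ solve \eqref{Q} with parameters $\lambda^{(j)}\to\lambda>0$ and $\mu_j\to0^+$. Along a subsequence, one of the following holds:
\begin{enumerate}
\item $\lambda\le\lambda_1$ and $u_j\in P$;
\item $\lambda>\lambda_1$ and $\mu_j^{-1/(N-1)}u_j$ converges in $X$ to a solution of \eqref{W}.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u_j\to u$ in $X$, where $u\ge0$ and $-\Delta_Nu=\lambda f(u)$. If $u\ne0$, then $u\in P$ by \cite{Va} and $\lambda\le\lambda_1$ by \eqref{picone}, so (i) holds.

If $u=0$, then $\mu_j/\norm[\infty]{u_j}^{N-1}$ is bounded by \eqref{low}. Along a subsequence it converges to some $\kappa$, and $u_j/\norm[\infty]{u_j}$ converges in $X$ to a solution of \eqref{v}. We obtain (i) if $\kappa=0$ and (ii) if $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (ii) is contained in Lemma \ref{L5}.

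(i). Fix $0<\underline\lambda<\lambda_1<\overline\lambda<\lambda^\ast$. By Lemma \ref{L5} and the definition of $\lambda^\ast$, there is $\mu_0>0$ such that \eqref{Q} has no touching solution for
\begin{equation}\label{rect}
(\lambda,\mu)\in[\underline\lambda,\overline\lambda]\times(0,\mu_0].
\end{equation}
The map
\[
T_{\lambda,\mu}(u)=(-\Delta_N)^{-1}(\lambda f(u^+)-\mu)
\]
is completely continuous from $\R^2\times X$ to $X$. Let $\mathcal B_R$ be the open ball of radius $R$ in $X$. For $\mu>0$, the fixed points of $T_{\lambda,\mu}$ on $\partial P$ are exactly the touching solutions of \eqref{Q}. When there are none, the degree
\[
i(\lambda,\mu)=\deg({\rm id}-T_{\lambda,\mu},P\cap\mathcal B_R,0)
\]
is defined and independent of large $R$. By the a priori bound, it is constant along any path of such parameters.

We compute it at $\lambda=\underline\lambda$. For $\mu\le0$, every nonzero fixed point lies in $P$. For $\mu$ sufficiently negative, $\underline\lambda f(t)-\mu\ge2\lambda_1t^{N-1}$ for all $t\ge0$, so there is no fixed point by \eqref{picone}. Since Theorem \ref{T3} covers negative $\mu$, the degree of ${\rm id}-T_{\underline\lambda,0}$ in $\mathcal B_R$ is $0$ for large $R$.

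By \eqref{low}, there is $r>0$ such that \eqref{Q} has no solution in $\cl{\mathcal B_r}$ for $0\le\lambda\le\underline\lambda$ and $\mu\ge0$. Deforming $\lambda$ to $0$ shows that the degree of ${\rm id}-T_{\underline\lambda,0}$ in $\mathcal B_r$ is $1$. So its degree in $P\cap\mathcal B_R\setminus\cl{\mathcal B_r}$ is $-1$. No fixed point lies on the boundary of this set as $\mu$ increases from $0$ to $\mu_0$. Hence $i(\underline\lambda,\mu_0)=-1$, and $i=-1$ throughout \eqref{rect}.

In particular, \eqref{P} is solvable at $(\overline\lambda,\mu_0)$. So $\overline\lambda\le\Lambda$ by Theorem \ref{T4}, and hence $\lambda^\ast\le\Lambda$.

Let $\lambda\in[\underline\lambda,\overline\lambda]$. The set of $\mu>0$ for which \eqref{Q} has a touching solution lies in $(\mu_0,\infty)$, and it is closed by compactness. It is nonempty, for otherwise $i(\lambda,\mu)=-1$ for all $\mu>0$, contrary to Theorem \ref{T4}. So it has a least element $\mu^\ast(\lambda)>\mu_0$. For $0<\mu<\mu^\ast(\lambda)$ we have $i(\lambda,\mu)=-1$, which gives a solution in $P$.

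(iii). Let $\Omega=B_R$, and let $w$ be a touching solution of \eqref{W} for $\lambda^\ast$. Suppose that $u$ solves \eqref{P} with $\lambda\ge\lambda^\ast$ and $\mu>0$. By Theorem \ref{T4}, $u$ and $w$ are radial and nonincreasing. The equation prevents $w$ from vanishing on an annulus, so $w>0$ in $\Omega$ and $w_r(R)=0$.

We use the variable $s=r^N/N\in[0,s_0]$, where $s_0=R^N/N$, and put
\begin{align*}
m&=\frac{r^{N-1}|u_r|^{N-1}}\mu,&y&=\Big(\frac{\lambda f(u)}\mu\Big)^{1/(N-1)},\\
m_\ast&=r^{N-1}|w_r|^{N-1},&y_\ast&=(\lambda^\ast)^{1/(N-1)}w.
\end{align*}
The derivative of $f^{1/(N-1)}$ exceeds $1$ on $(0,\infty)$. So in $(0,s_0)$ we have
\begin{align*}
m'&=y^{N-1}-1,&-y'&>\frac{(\lambda^\ast m)^{1/(N-1)}}{Ns},\\
m_\ast'&=y_\ast^{N-1}-1,&-y_\ast'&=\frac{(\lambda^\ast m_\ast)^{1/(N-1)}}{Ns}.
\end{align*}
Here $m$ and $m_\ast$ are positive in $(0,s_0)$, because they are concave, nonnegative, and nontrivial.

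Let $\theta=\inf_{(0,s_0)}m/m_\ast$ and $\tilde y=\theta^{1/(N-1)}y_\ast$. Then $-y'>-\tilde y'\ge0$. Since both functions vanish at $s_0$, also $y>\tilde y\ge0$. Consequently
\[
(m-\theta m_\ast)''=(y^{N-1}-\tilde y^{N-1})'<0.
\]
A nonnegative strictly concave function on $[0,s_0]$ is at least $c\min\{s,s_0-s\}$ for some $c>0$. On the other hand, $m_\ast$ is Lipschitz and vanishes at both endpoints. So $m-\theta m_\ast\ge c'm_\ast$ for some $c'>0$, contradicting the definition of $\theta$.
\end{proof}

In the unit disc, the function $w$ above has the form $1/\lambda^\ast+cJ_0(\sqrt{\lambda^\ast}\,r)$ with $c\ne0$. Its derivative has one sign and vanishes at $r=1$. So $\sqrt{\lambda^\ast}$ is the first positive zero $j_{1,1}$ of the Bessel function $J_1$, as stated in the introduction.

\section{Proof of Theorem \ref{T2}}\label{S5}

Part (i) combines Theorem \ref{T1} (ii) with the implicit function theorem. The example for part (ii) is a perturbed thin annulus.

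\begin{proof}[Proof of Theorem \ref{T2}]
(i). Put $u=\mu w$ and $\eps=\beta\mu^2$. The equation becomes
\[
\Psi(w,\eps):=\Delta w+\lambda w-1+\lambda\eps\,G(w,\eps)=0,\qquad G(w,\eps)=\frac{w(e^{\eps w^2}-1)}\eps.
\]
The function $G$ extends smoothly to $\eps=0$, with $G(w,0)=w^3$. By Theorem \ref{T1} (ii), there is no solution for small $\mu$ unless \eqref{lin} is solvable, so we assume that it is.

Let $\Pi$ be the $L^2$-projection onto the Dirichlet kernel $E$ of $\Delta+\lambda$, which may be trivial. Then $\Pi1=0$, so $\Pi\Psi=\lambda\eps\,\Pi G$. Hence the map $\widetilde\Psi=\Psi+\Pi G$ from $C^{2,\alpha}_0(\cl\Omega)\times\R$ to $C^\alpha(\cl\Omega)$ satisfies
\begin{equation}\label{equiv}
\widetilde\Psi=\Big({\rm id}+\frac1{\lambda\eps}\,\Pi\Big)\Psi\quad\text{for }\eps>0,
\end{equation}
and it has the same zeros as $\Psi$ for such $\eps$. The zeros of $\widetilde\Psi(\cdot,0)$ are the solutions of \eqref{lin} with $\Pi(w^3)=0$. By the strict convexity of $\int w^4$, the only one is $w_\lambda$.

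If $u_j$ solves \eqref{P} with $\mu_j\to0^+$, then Theorem \ref{T1} (ii) and the Schauder estimates show that $u_j/\mu_j\to w_\lambda$ in $C^{2,\alpha}(\cl\Omega)$. So $w_\lambda\ge0$, which proves the nonexistence statement.

The derivative of $\widetilde\Psi(\cdot,0)$ at $w_\lambda$ is
\[
\phi\mapsto\Delta\phi+\lambda\phi+3\Pi(w_\lambda^2\phi),
\]
a Fredholm operator of index zero. An element $\phi$ of its kernel lies in $E$ and satisfies $\int w_\lambda^2\phi^2=0$. Since $w_\lambda$ vanishes on no open set, $\phi=0$. By the implicit function theorem, $\widetilde\Psi(\cdot,\eps)$ has a unique zero near $w_\lambda$ for small $\eps$. It lies in $P$ if $w_\lambda$ does, and by the previous paragraph it gives the only solution of \eqref{P}. By \eqref{equiv}, the linearization of \eqref{P} at this solution is invertible.

(ii). Let $A=\{1<r<1+\delta\}$ in polar coordinates $(r,\vartheta)$, and let $\mathcal I=(2\pi^2/\delta^2,3\pi^2/\delta^2)$. For small $\delta$ and $\lambda\in\mathcal I$, problem \eqref{lin} in $A$ has a unique radial solution $W_\lambda$, and $W_\lambda\in P$. Indeed, put $r=1+\delta s$ and $a=\delta\sqrt\lambda\in[\sqrt2\,\pi,\sqrt3\,\pi]$. As $\delta\to0$, the problem for $W_\lambda/\delta^2$ tends, uniformly in $a$, to the nonresonant Dirichlet problem for $-W''=a^2W-1$ in $(0,1)$. The solution of the latter is
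\[
\frac1{a^2}\left(1-\frac{\cos a(s-1/2)}{\cos(a/2)}\right),
\]
which is positive and has nonzero slopes at the endpoints, since $\pi<a<2\pi$.

Let $n=\lfloor4/\delta\rfloor$, and let $\lambda_0$ be the least eigenvalue of $A$ with an eigenfunction of the form $\phi_0(r)\cos n\vartheta$. It lies between $\lambda_1(A)+n^2/(1+\delta)^2$ and $\lambda_1(A)+n^2$. So $\delta^2\lambda_0\to\pi^2+16\in(2\pi^2,3\pi^2)$. Fix a small $\delta$ with $\lambda_0\in\mathcal I$, and fix $\lambda''\in\mathcal I$ larger than $\lambda_0$ that is not an eigenvalue of $A$.

The function $w_{\lambda_0}$ is unique, hence radial, so it equals $W_{\lambda_0}$. By the proof of (i), we can fix $\mu_1>0$ such that \eqref{P} in $A$ has, for $(\lambda_0,\mu_1)$, a solution in $P$ with invertible linearization.

Now let $\Omega_\eta=\{1+\eta\cos n\vartheta<r<1+\delta\}$, and extend $W_\lambda$ to $r>0$ as a radial solution. If $\phi$ is an eigenfunction of $\Omega_\eta$ with eigenvalue $\lambda\in\mathcal I$, Green's formula gives
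\begin{equation}\label{green}
\int_{\Omega_\eta}\phi\,dx=\int_{\partial\Omega_\eta}W_\lambda\,\frac{\partial\phi}{\partial\nu}\,d\sigma.
\end{equation}
Here $W_\lambda=0$ on the outer boundary, and $W_\lambda=\eta W_\lambda'(1)\cos n\vartheta+O(\eta^2)$ on the inner one.

Take orthonormal eigenfunctions of $\Omega_\eta$ for all the eigenvalues that tend to $\lambda_0$, counted with multiplicity, and pull them back to $A$ by diffeomorphisms tending smoothly to the identity. Along a sequence $\eta\to0$, they converge in $C^1(\cl A)$ to a basis of the eigenspace of $\lambda_0$. The functional
\[
\phi\mapsto\int_0^{2\pi}\phi_r(1,\vartheta)\cos n\vartheta\,d\vartheta
\]
is nonzero at $\phi_0(r)\cos n\vartheta$, and hence at some member of this basis. Since $W_{\lambda_0}'(1)>0$, \eqref{green} shows that $\Omega_\eta$ has an eigenvalue $\lambda'=\lambda'(\eta)\to\lambda_0$ with an eigenfunction of nonzero mean.

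Take $\eta$ in this sequence small enough. Then $\lambda_1(\Omega_\eta)<\lambda'<\lambda''$. Problem \eqref{lin} in $\Omega_\eta$ is not solvable at $\lambda'$, so by (i) problem \eqref{P} has no solution there for small $\mu$. By the implicit function theorem, the solution in $A$ for $(\lambda_0,\mu_1)$ persists as a solution in $\Omega_\eta$ for $(\lambda',\mu_1)$, and it stays in $P$. Finally, $\lambda''$ is not an eigenvalue of $A$, so the solution $w_{\lambda''}$ in $\Omega_\eta$ is $C^1$-close to $W_{\lambda''}$ and lies in $P$. By (i), problem \eqref{P} is solvable at $\lambda''$ for all small $\mu>0$.
\end{proof}

\end{document}
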